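\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\res}{\mathbf r}

\title{Universality of the Conjugate Gradient Halting Time\\ at the Critical Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the sample covariance matrix of an $n\times(n+a)$ array with independent entries, and let $b$ be an independent random vector. We show that the number of exact conjugate gradient steps needed to solve $W\mathbf x=b$ to a fixed relative tolerance has universal Gaussian fluctuations, provided that $n^{c_0}\le a\ll n^{2/3}$. This includes the critical scaling $a\sim2\sqrt n$, where universality was observed numerically by Deift, Menon, Olver and Trogdon. The logarithm of the residual is the running sum of bidiagonal entries behind the Stochastic Bessel Operator, and the result follows from a functional central limit theorem for that sum.
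\end{abstract}

\section{Introduction}

We prove that the running time of the conjugate gradient algorithm on a family of ill-conditioned random linear systems has universal fluctuations. The systems are
\begin{equation}
W\mathbf x=b,\qquad W=\tfrac1nMM^*,
\end{equation}
where $M$ is an $n\times(n+a)$ matrix and $b$ is an $n$-vector. All entries of $M$ and $b$ are independent, with mean zero and variance one. For each $p$, their $p$th moments are bounded uniformly in the indices and in $n$. They are either all real, in which case $\beta=1$, or all complex with independent real and imaginary parts of variance $1/2$, in which case $\beta=2$.

Started from zero, the $k$th conjugate gradient iterate \cite{HS} is the vector $\mathbf x_k$ in the span of $b,Wb,\dots,W^{k-1}b$ whose residual $\res_k=b-W\mathbf x_k$ is orthogonal to that span. The halting time at tolerance $\delta\in(0,1)$ is
\begin{equation}
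T_\delta=\min\{k:\|\res_k\|<\delta\|b\|\}.
\end{equation}
We set $T_\delta=n$ if the algorithm breaks down first, which can happen only for singular $W$.

Deift, Menon, Olver and Trogdon \cite{DMOT} ran the algorithm with $a=2\lfloor\sqrt n\rfloor$, a choice now called the critical scaling. They found that the histogram of the halting time, once centered by its mean and divided by its standard deviation, was the same for Gaussian and Bernoulli matrices. To our knowledge this universality has not been proved. Here we prove it and identify the limit.

\begin{theorem}\label{thm:halt}
Fix $\delta\in(0,1)$ and $c_0>0$, and let $a=a_n$ satisfy $a\ge n^{c_0}$ and $a=o(n^{2/3})$. Then, as $n\to\infty$,
\[
\frac{a^{3/2}}{n}\left(T_\delta-\frac{2\log(1/\delta)}{\log(1+a/n)}\right)\Rightarrow
\mathcal N\Big(0,\frac8\beta\log\frac1\delta\Big),
\]
with convergence of all moments. In particular $(T_\delta-ET_\delta)/\sqrt{\operatorname{Var}T_\delta}$ converges to a standard Gaussian, whatever the laws of the entries.
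\end{theorem}

At the critical scaling, $T_\delta$ is therefore $\sqrt n\log(1/\delta)$ plus an asymptotically Gaussian term of variance $\beta^{-1}\sqrt n\log(1/\delta)$. The upper bound on $a$ is natural, since beyond it the predicted fluctuation is at most of the order of one step.

The critical scaling has been studied for complex Gaussian matrices, through the condition number in \cite{DMT} and through upper bounds on the halting time in \cite{MT}. When $a$ is proportional to $n$, the halting time is bounded and almost deterministic \cite{DT}. Paquette and Trogdon \cite{PT} gave the exact law of the residuals for Gaussian matrices. For other entries they proved universal fluctuations of the residuals after a fixed number of steps, under a moment matching condition. The work closest to ours is that of Ding and Trogdon \cite{DiT}. Their Riemann--Hilbert perturbation theory lets the number of steps grow like a small power of $n$, for spectra bounded away from zero. The critical scaling requires about $\sqrt n$ steps, with the spectrum at distance of order $1/n$ from zero. Our argument follows the algorithm for up to $n^{1-c_0}$ steps and needs no moment matching.

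\subsection*{Bidiagonals and the log potential}

Let $\mu$ be the spectral measure of $W$ at $b/\|b\|$, and let $p_k$ be its orthonormal polynomials, signed so that $p_k(0)>0$. The Jacobi matrix of $\mu$ factors as $BB^T$, where $B$ is lower bidiagonal with $B_{j,j}=X_j>0$ and $B_{j+1,j}=-Y_j<0$. As recalled in the appendix,
\begin{equation}\label{eq:cg}
\frac{\|\res_k\|}{\|b\|}=\frac1{p_k(0)}=\prod_{j=1}^k\frac{Y_j}{X_j}.
\end{equation}

Up to a reversal of labels, these are the products that make up $B^{-1}$. For fixed $a$ and Gaussian entries they converge to the kernel of the inverse Stochastic Bessel Operator \cite{RR}. Rider and Waters \cite{RW} showed that hard edge universality for $\beta$ ensembles with convex polynomial potentials comes down to a functional central limit theorem for the log potential $\sum\log(Y_j/X_j)$. That reduction is the idea we take from them. By \eqref{eq:cg}, the halting time is a first passage time of the same sum, so a functional central limit theorem will control it as well. Put
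\begin{equation}\label{eq:xi}
\xi_k=2\sum_{j=1}^k\log\frac{Y_j}{X_j}+k\log\Big(1+\frac an\Big).
\end{equation}

\begin{theorem}\label{thm:fclt}
Let $n^{c_0}\le a\le n^{2/3}$, and let $\mathsf B$ be a standard Brownian motion. For every $L>0$,
\[
\sqrt a\,\xi_{\lfloor tn/a\rfloor}\Rightarrow\frac2{\sqrt\beta}\,\mathsf B(t),\qquad 0\le t\le L,
\]
in the Skorohod topology.
\end{theorem}

\noindent{\bf Remark 1.} For Gaussian $M$ the $X_j$ and $Y_j$ are independent scaled chi variables \cite{Sil,DE}, and Theorem \ref{thm:fclt} is an instance of Donsker's theorem. For other entries no formula for their joint law is available.

\medskip
\noindent{\bf Remark 2.} Our results concern exact arithmetic, a fixed relative tolerance and a random right hand side. We do not treat rounding errors, which are present in the experiments of \cite{DMOT}, or tolerances that shrink with $n$.

\subsection*{Overview of the proof}

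We compare $\mu$ with the Marchenko--Pastur law $\mu_0$. In the bulk, polynomials of degree $k\asymp n/a$ see a relative perturbation of size $a^{-1/2}$. At the upper edge they resolve distances $k^{-2}$, which is below the eigenvalue spacing once $k\gg n^{1/3}$. There $\mu$ is not a small perturbation of $\mu_0$ in any useful sense.

Section \ref{sec:op} gets around this by a deterministic argument that uses almost no information near the upper edge. We cut out a small disc around that edge and bound its effect through the positivity of $p_k^2\mu$. The outcome is a linearization of $\xi_k$ in $\mu-\mu_0$, with error $a^{-5/8}$ up to small powers of $n$, which is below the size $a^{-1/2}$ of the fluctuations. The linear term contains one unknown but slowly varying factor. Section \ref{sec:local} checks the hypotheses of this linearization. Section \ref{sec:clt} removes the unknown factor and treats what remains as a quadratic form in $b$.

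Several ingredients have classical sources. The function $U$ below is the Jost polynomial of \cite{GC}, and our jump relation is a scalar form of the Riemann--Hilbert problem of \cite{FIK}, used perturbatively in \cite{DiT}. Lemma \ref{lem:flat} is a quantitative relative of the reflectionless property in \cite{Rem}.

\subsection*{Comparison with the hard edge}

In \cite{RW} the entries of $B$ have an explicit log-concave density. Convexity holds them near the minimizer of a Hamiltonian, and a Markov property yields the central limit theorem. Neither tool exists for a Bernoulli matrix, and we work with the spectral measure instead. The price is that we need the small parameter $a^{-1/2}$. Our argument does not reach fixed $a$, where the algorithm takes order $n$ steps.

\section{Orthogonal polynomials}\label{sec:op}

From now on $n^{c_0}\le a\le n^{2/3}$, and we set
\[
N=\frac na,\qquad \eps=a^{-1/2},\qquad x=e^\gamma=\sqrt{1+\frac an},\qquad \ell_0=\eps^{7/8},\qquad \ell=\eps^{3/4}.
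\]
Then $2\gamma N\to1$, $\eps^2=N/n$ and $N\eps\ge1$. In particular $\gamma\ll\ell_0\ll\ell$, by powers of $n$. We fix $L$ and take $1\le k\le LN$ and $n$ large. Constants $c,C$ may depend on $L$, $c_0$ and the moment bounds.

An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$. We write $A\prec A'$, or $A=O_\prec(A')$, if for every $\tau>0$ we have $|A|\le n^\tau A'$ w.o.p., simultaneously for all values of the parameters involved.

The law $\mu_0$ has density $\sqrt{(\lambda_+-s)(s-\lambda_-)}/(2\pi s)$, with $\lambda_\pm=(x\pm1)^2$. We use the coordinate $\phi=\theta+iy$, $|\theta|\le\pi$, on the cylinder $\mathbb C/2\pi\mathbb Z$. Put $\zeta=e^{i\phi}$ and
\[
\lambda(\phi)=x^2+1-2x\cos\phi,\qquad m_0(\phi)=\frac{\zeta}{x-\zeta},\qquad \tilde m_0(\phi)=m_0(-\phi).
\]
For $y>0$, $m_0=\int(s-\lambda)^{-1}d\mu_0(s)$. We write $m$ for the same transform of $\mu$. Note that
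\[
m_0\tilde m_0=1/\lambda,\qquad m_0-\tilde m_0=2ix\sin\phi/\lambda,\qquad\lambda(\pm i\gamma)=0 .
\]
The upper edge is $\phi=\pi$, and $\rho=\rho(\phi)$ denotes the distance from $\phi$ to that point. Introduce the line, the band and the domain
\begin{gather*}
\Gamma=\{y=2\gamma\},\qquad\cB=\{\tfrac32\gamma\le y\le3\gamma\},\\
\cD=(\cB\cap\{\rho\ge\ell_0\})\cup\{y\ge\tfrac32\gamma,\ \ell_0\le\rho\le\tfrac12\}.
\end{gather*}
On $\cB\cup\cD$,
\begin{equation}\label{eq:sizes}
|\lambda|\asymp|\phi|^2,\qquad|m_0-\tilde m_0|\asymp\rho/|\phi|,\qquad|\tilde m_0/m_0|\asymp1 .
\end{equation}
Define
\[
\Delta=\frac{m-m_0}{m_0-\tilde m_0},\qquad E_k=\zeta^{-2k}\,\frac{\tilde m_0}{m_0},\qquad
F=\frac1{2\pi}\,\frac{x+\zeta}{x-\zeta}\,\frac1{m_0-\tilde m_0}.
\]
Both $E_k$ and $F$ are bounded on $\Gamma$. Our hypotheses on $\mu$ are the following.
\begin{itemize}
\item[(A1)] W.o.p., $\mu$ is supported in $[0,\lambda(\pi+i\ell_0)]$.
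\item[(A2)] For each fixed $c>0$, w.o.p., $\mu(\lambda(I))\ge n^{-2}$ for every interval $I\subset[0,\pi-\ell_0]$ of length $c/N$.
\item[(A3)] $\Delta\prec\eps/\rho$ on $\cD$. Equivalently, $m-m_0\prec\eps/|\phi|$ there.
\end{itemize}
By (A2), $\mu$ has more than $LN$ support points, so that $p_k$ is defined.

\begin{proposition}\label{prop:lin}
Assume (A1)--(A3), and let $\Gamma_1=\Gamma\cap\{\rho\ge\eps^{1/4}\}$. Then
\[
\xi_k=\re\int_{\Gamma_1}(m-m_0)\,F\,(1-E_k\omega_k)\,d\theta+O_\prec(\eps^{5/4}).
\]
Here $\omega_k$ is a smooth function on $\Gamma_1$, depending on $\mu$, with $|\omega_k|\le C$ w.o.p., $\omega_k'\prec N\eps$ and $\omega_k(2i\gamma)-1\prec\eps$.
\end{proposition}

The proof is deterministic. It takes place on the event where (A1)--(A3) hold, with a small fixed $\tau$ in (A3).

\subsection{Jost functions}

Drop the index $k$ from $p=p_k$, and set
\[
q(\lambda)=-\int\frac{p(s)-p(\lambda)}{s-\lambda}\,d\mu,\qquad
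\psi(\lambda)=\int\frac{p(s)}{s-\lambda}\,d\mu=mp-q .
\]
By orthogonality, $\psi=O(|\lambda|^{-k-1})$ at infinity, and
\[
G(\lambda):=p(\lambda)\psi(\lambda)=\int\frac{p(s)^2}{s-\lambda}\,d\mu .
\]
Now define
\[
U(\phi)=\zeta^{-k}(p-q/m_0),\qquad\Psi(\phi)=\zeta^{-k}\psi/m_0,\qquad U^-(\phi)=U(-\phi).
\]
The function $U$ is a real polynomial of degree at most $2k$ in $1/\zeta$, so $UU^-=|U|^2$ for real $\phi$. By (A1), $\Psi$ is analytic on $\{y>\gamma,\ \rho>\ell_0\}$, including at $i\infty$. Since $1/m_0$ and $\lambda$ both vanish at $-i\gamma$, we have $U(-i\gamma)=x^{-k}p(0)$. Hence
\begin{equation}\label{eq:xiU}
\xi_k=-2\log|U(-i\gamma)| .
\end{equation}
The definitions give $\zeta^km_0U-\zeta^{-k}\tilde m_0U^-=(m_0-\tilde m_0)p$ and $\Psi-U=\zeta^{-k}p(m-m_0)/m_0$. Combining the two,
\begin{equation}\label{eq:jump}
\Psi-U=\Delta\,(U-E_kU^-).
\end{equation}
Using $m_0\tilde m_0=1/\lambda$, we also find
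\begin{equation}\label{eq:prod}
\Psi U^-=\lambda\psi(\tilde m_0p-q)=\lambda\psi^2+\lambda(\tilde m_0-m)G .
\end{equation}
Let $V$ equal $\Psi$ above $\Gamma$ and $U$ below it, and put
\[
\cA(\phi)=V(\phi)V(-\phi).
\]
This function is even, and $\cA(\pm i\infty)=1$ by \eqref{eq:prod}. If $\mu=\mu_0$, then $V\equiv1$.

We will use one fact about Cauchy integrals. Let $R\ge\ell_0$, and suppose that $h$ is analytic and bounded by $H$ on $\cB\cap\{\rho\ge R\}$. Then
\begin{equation}\label{eq:cauchy}
\Big|\int_{\Gamma\cap\{\rho\ge R\}}h(\phi')\,\frac{\zeta'+\zeta}{\zeta'-\zeta}\,d\theta'\Big|\le CH\log n
\qquad\text{if }\rho(\phi)\ge\tfrac32R,
\end{equation}
including for the boundary values on $\Gamma$. Indeed, the path can be pushed a distance $\gamma/2$ away from $\phi$.

\subsection{Flatness}

The main step is to show that $\cA$ stays near one outside a small disc.

\begin{lemma}\label{lem:flat}
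There is a constant $C$ such that $|\cA-1|\le\frac12$ on $\{\rho\ge r_*\}$, where $r_*=\ell(\log n)^C$.
\end{lemma}

This needs two rough bounds. The first is the Bernstein--Walsh inequality for an arc, whose proof is in the appendix.

\begin{lemma}\label{lem:BW}
Let $0<r\le1$, and let $f$ be a trigonometric polynomial of degree at most $D$ with $|f|\le1$ on $\mathbb R\cap\{\rho\ge r\}$. Then $|f(\phi)|\le e^{CD(r+|y|)}$ for all $\phi$, and $|f(\phi)|\le e^{CD|y|}$ when $\rho(\phi)\ge2r$.
\end{lemma}

For the second, write $S(r)=\sup\{|U(\theta)|^2:\theta\in\mathbb R,\ \rho(\theta)\ge r\}$.

\begin{lemma}\label{lem:rough}
We have $S(\ell)\le n^C$.
\end{lemma}

\begin{proof}
Let $f(\theta)=p(\lambda(\theta))$, and let $H=|f(\theta_*)|$ be the maximum of $|f|$ over real $\theta$ with $\rho\ge3\ell_0$. By Lemma \ref{lem:BW}, $|f|\le e^{C_1N\ell_0}H$ on the real line. Take $D=\lceil(C_1+1)N\rceil$ and, with $\mathsf T_j$ the Chebyshev polynomials,
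\[
\chi(\theta)=\mathsf T_{2D}\Big(\frac{\cos((\theta-\theta_*)/2)}{\cos(\ell_0/2)}\Big)\Big/\,\mathsf T_{2D}\Big(\frac1{\cos(\ell_0/2)}\Big).
\]
This is a trigonometric polynomial of degree $D$ with $|\chi|\le1=\chi(\theta_*)$. At distance $\ell_0$ or more from $\theta_*$ it satisfies $|\chi|\le2e^{-D\ell_0}$.

Thus $|\chi f|<H$ on $\{\rho\le2\ell_0\}$, and the maximum of $|\chi f|$, which is at least $H$, is attained outside that set. By Bernstein's inequality, $|f|\ge|\chi f|\ge H/2$ on an interval of length $c/N$. Since $f$ is even, we may take this interval inside $[0,\pi-\ell_0]$. Now (A2) and $\int p^2d\mu=1$ give $H\le2n$.

Lemma \ref{lem:BW} extends this to $|p|\le Cn$ on $\{\rho\ge6\ell_0,\ |y|\le1/N\}$. Let $\lambda=\lambda(\theta)$ with $\theta$ real and $\rho(\theta)\ge\ell$. In the integral defining $q(\lambda)$, use Cauchy's estimate when $|s-\lambda|\le n^{-3}$, and $\int|p|\,d\mu\le1$ otherwise. This gives $|q(\lambda)|\le n^C$, and the claim follows.
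\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Being even, $\cA$ is a piecewise analytic function of $\lambda$. Its jump across $\Gamma$ is $(\Psi-U)U^-$. For $2\ell_0\le R\le\frac14$, apply Cauchy's formula in $\lambda$ to the region $\{\rho>R\}$. The kernel is
\[
\frac{d\lambda'}{\lambda'-\lambda}=\frac{\sin\phi'\,d\phi'}{\cos\phi-\cos\phi'}
=\frac12\Big(\cot\frac{\phi'-\phi}2+\cot\frac{\phi'+\phi}2\Big)d\phi' .
\]
Along $\Gamma$ we use the last form together with \eqref{eq:cauchy}, and on the circle $\{\rho=R\}$ we use the middle form. For $\rho(\phi)\ge2R$ the result is
\begin{equation}\label{eq:main}
|\cA(\phi)-1|\le C\log n\sup_{\cB\cap\{\rho\ge R\}}|(\Psi-U)U^-|+\frac{CR}{\rho(\phi)^2}\int_{\rho=R}|\cA|\,|d\phi'| .
\end{equation}

\emph{The case $k\le1/\ell$.} Take $R=2\ell_0$ and $r=\ell_0\log n$. Since $kr\to0$, Lemma \ref{lem:BW} gives $|U|^2\le CS(r)$ for $|y|\le R$. By \eqref{eq:jump} and (A3), we have $|\cA|\le CS(r)$ on the circle, and the jump is $O_\prec(\eps^{1/8})S(r)$. So \eqref{eq:main} gives $|\cA-1|\le o(1)S(r)$ on $\{\rho\ge r\}$. Restricting to real $\phi$ shows that $S(r)\le2$, which settles this case.

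\emph{The case $k>1/\ell$.} Let $\ell\le r\le\ell(\log n)^C$, and put $R=3r$ and $S=S(r)$. Write $\lambda_t=\lambda(\pi+it)$ and
\[
Q=R\,|G(\lambda_R)|=R\int\frac{p(s)^2}{\lambda_R-s}\,d\mu .
\]
We claim that
\begin{equation}\label{eq:circle}
|\cA(\phi)|\le CQR/y\qquad\text{for }\rho(\phi)=R,\ y>2\gamma .
\end{equation}

Fix such a $\phi$, and consider two parts of the circle. If $|\sin\theta|\ge R/2$, then $|\im\lambda|\asymp Ry$. Otherwise $y\asymp R$ and $\re\lambda\ge\lambda_++cR^2$. In both cases (A1) gives
\[
|s-\lambda|\ge c\,(y/R)(\lambda_R-s)\qquad\text{on the support of }\mu .
\]
Hence $|G(\lambda)|\le CQ/y$. As $|\tilde m_0-m|\le CR$ by (A3), the second term of \eqref{eq:prod} obeys \eqref{eq:circle}.

For the first term, note that
\begin{equation}\label{eq:ward}
\int\frac{d\mu}{|s-\lambda|^2}\le\frac Cy .
\end{equation}
When $|\sin\theta|\ge R/2$, the left side is $\im m/\im\lambda$, and $|\im m|\le CR$ by (A3). On the rest of the arc $|s-\lambda|\asymp\lambda_R-s$, so the bound follows by comparison with a point where $|\sin\theta|=R/2$.

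Next let $D=\lfloor1/(2R)\rfloor\le k$, and define a polynomial $\chi$ of degree $D$ by
\[
\chi(\lambda(\phi))=\frac1{2D+1}\sum_{|j|\le D}e^{ij(\phi-\pi)} .
\]
Then $|\chi|\ge1/2$ on $\{\rho\le R\}$, while $\chi(s)^2\le CR^2/(\lambda_R-s)$ on the support of $\mu$. Orthogonality gives $\chi(\lambda)\psi(\lambda)=\int\chi(s)p(s)(s-\lambda)^{-1}d\mu$. By the Cauchy--Schwarz inequality and \eqref{eq:ward},
\[
|\psi(\lambda)|^2\le\frac Cy\int\chi^2p^2\,d\mu\le\frac{CQR}y .
\]
This proves \eqref{eq:circle}.

The part of the circle with $|y|\le2\gamma$ has length $O(\gamma)$, and there $|\cA|\le CS$ by Lemma \ref{lem:BW}. Its contribution to \eqref{eq:main} is at most $CS\gamma/R\le C\eps^{1/4}S$. The jump is $O_\prec(\eps^{1/4})S$. Therefore
\begin{equation}\label{eq:boot}
|\cA(\phi)-1|\le\frac{CR^2\log n}{\rho(\phi)^2}\,Q+\eps^{1/5}S,\qquad\rho(\phi)\ge2R .
\end{equation}

To bound $Q$, let $K=\log^2n$ and evaluate at $\phi=\pi+iKR$. There $\psi$ is real, $G<0$, and $\tilde m_0-m\le-cKR$ by (A3). Both terms of \eqref{eq:prod} are thus nonnegative. Since $\lambda_{KR}-s\le CK^2(\lambda_R-s)$ on the support of $\mu$,
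\[
\cA(\pi+iKR)\ge cKR\,|G(\lambda_{KR})|\ge cQ/K .
\]
Comparison with \eqref{eq:boot} yields $Q\le CK(1+\eps^{1/5}S)$. Substituting back,
\[
|\cA-1|\le\tfrac14+2\eps^{1/5}S(r)\qquad\text{on }\{\rho\ge3r\log^2n\}.
\]
In particular $S(3r\log^2n)\le\frac54+2\eps^{1/5}S(r)$. Starting from Lemma \ref{lem:rough}, a number of iterations that does not depend on $n$ brings $S$ below $2$. One more iteration gives the lemma.
\end{proof}

\subsection{Taking logarithms}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
By Lemma \ref{lem:flat}, $V$ has no zeros on $\{\rho\ge r_*\}$, and $S(r_*)\le3/2$. On the set $\{\rho\ge2r_*,\ |y|\le3\gamma\}$, Lemma \ref{lem:BW} and \eqref{eq:jump} bound $|U|$ and $|V|$ above. Since $|\cA|\ge1/2$, they are also bounded below there. So on $\cB\cap\{\rho\ge2r_*\}$ we may define
\begin{equation}\label{eq:h}
h=\log(\Psi/U)=\Delta\,(1-E_kU^-/U)+O(|\Delta|^2).
\end{equation}
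Let
\[
\cC(\phi)=\frac1{4\pi}\int_{\Gamma\cap\{\rho\ge2r_*\}}h(\phi')\,\frac{\zeta'+\zeta}{\zeta'-\zeta}\,d\theta' .
\]
This function jumps by $h$ across $\Gamma$, and $\cC(i\infty)+\cC(-i\infty)=0$. By \eqref{eq:cauchy}, $\cC\prec\eps^{1/4}$ on $\{\rho\ge3r_*\}$.

The set $\{\rho>2r_*\}\cup\{\pm i\infty\}$ is simply connected, and $Ve^{-\cC}$ is analytic and zero-free on it. We may therefore write
\[
V=e^{\cC+\Phi},\qquad\Phi\text{ analytic on that set}.
\]
The function $\Phi$ carries the whole effect of the upper edge, and we need two estimates on it.

First, on $\{\rho=3r_*\}$ we have $|V|\le e^{CNr_*}$ by Lemma \ref{lem:BW} and \eqref{eq:jump}. The reverse bound $|V|\ge e^{-CNr_*}$ follows from $|\cA|\ge1/2$. Thus $\re\Phi$, as a function of $\zeta$ on the sphere, is harmonic and $O(Nr_*)$ outside a disc of radius $Cr_*$ about $-1$. The gradient estimate for the exterior of a disc gives
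\begin{equation}\label{eq:Phi1}
|\Phi'(\phi)|\le CNr_*^2/\rho^2\qquad\text{for }\rho\ge Cr_*,\ |y|\le1 .
\end{equation}

Second, the even part of $\Phi$ is much smaller. We have
\[
\re\big(\Phi(\phi)+\Phi(-\phi)\big)=\log|\cA(\phi)|-\re\big(\cC(\phi)+\cC(-\phi)\big).
\]
As a function of $\lambda$, this is harmonic and bounded by a constant outside a disc of radius $Cr_*^2$ about $\lambda_+$, and it vanishes at infinity. It is therefore $O(r_*^2)$ at $\lambda_-$, which means that $\re\Phi(0)=O(r_*^2)$. With \eqref{eq:Phi1}, we get $\re\Phi(-i\gamma)=O(r_*^2)\prec\eps^{3/2}$.

Now \eqref{eq:xiU} becomes
\[
\xi_k=\re\frac1{2\pi}\int_{\Gamma\cap\{\rho\ge2r_*\}}h\,\frac{x+\zeta}{x-\zeta}\,d\theta+O_\prec(\eps^{3/2}).
\]
Insert \eqref{eq:h}, and recall that $\frac1{2\pi}\Delta\frac{x+\zeta}{x-\zeta}=(m-m_0)F\prec\eps/|\phi|$. The quadratic term contributes $O_\prec(\eps^2\int(\rho|\phi|)^{-1}d\theta)\prec\eps^2$. The part of the path with $\rho\le\eps^{1/4}$ contributes $O_\prec(\eps^{5/4})$.

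On $\Gamma_1$ we have $U^-/U=\omega_k(1+O_\prec(\eps^{1/4}))$, where $\omega_k(\phi)=e^{\Phi(-\phi)-\Phi(\phi)}$. Replacing $U^-/U$ by $\omega_k$ costs another $O_\prec(\eps^{5/4})$. Finally, $\omega_k$ is bounded because $U^-/U$ is, and its other two properties follow from \eqref{eq:Phi1}.
\end{proof}

\section{Local laws}\label{sec:local}

Let $\bar\mu$ be the empirical eigenvalue distribution of $W$, and $\bar m$ its Stieltjes transform.

\begin{proposition}\label{prop:local}
The measure $\mu$ satisfies (A1)--(A3). Moreover, on $\cB\cap\{\rho\ge\eps^{1/4}\}$,
\begin{equation}\label{eq:avg}
\bar m-m_0\prec\frac{\eps^{4/3}}{|\phi|},\qquad\int\frac{d\bar\mu}{|s-\lambda|}\prec\frac1{|\phi|\rho},
\end{equation}
and if also $|\lambda|\le1$, then $(W-\lambda)^{-1}_{ii}\prec1/|\phi|$ for all $i$.
\end{proposition}

We use three known facts. Bounds at a single spectral parameter extend to all parameters at once by the usual net argument.

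\begin{itemize}
\item[(F1)] Let $v$ have independent standardized entries with bounded moments, and let $A$ be deterministic. Then $\|v^*Av-\tr A\|_{L^p}\le C_p\|A\|_{\rm HS}$ for every $p$ \cite[Lemma B.26]{BS}.

\item[(F2)] The local Marchenko--Pastur law away from zero \cite{PY,BEKYY}. Fix $\kappa>0$, and let $\kappa\le|\lambda|\le1/\kappa$ and $\eta=\im\lambda\ge n^{-1+\kappa}$. Then
\[
\bar m-m_0\prec\frac1{n\eta},\qquad m-m_0\prec\sqrt{\frac{\im m_0}{n\eta}}+\frac1{n\eta}.
\]
If $\re\lambda\ge\lambda_++n^{-2/3+\kappa}$, the second bound holds for all $\eta>0$ without its last term. In addition, $\|W\|-\lambda_+\prec n^{-2/3}$, and $\bar\mu(J)-\mu_0(J)\prec1/n$ for intervals $J\subset[\kappa,\infty)$.

\item[(F3)] The local law for square matrices \cite{AEK}. When $a=0$, it implies that w.o.p.\ every interval of length $t\ge n^{-1+\kappa}$ contains at most $Cnt$ singular values of $M/\sqrt n$.
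\end{itemize}

Applying (F1) to $b$, conditionally on $W$, gives
\begin{equation}\label{eq:HW}
\int f\,d(\mu-\bar\mu)\prec n^{-1/2}\|f\|_{L^2(\bar\mu)}
\end{equation}
for any function $f$ that does not depend on $b$. Next, complete $M$ to a square matrix by adding $a$ independent rows. By (F3) and interlacing, the singular values $\sigma_j$ of $M/\sqrt n$ satisfy, w.o.p.,
\begin{equation}\label{eq:count}
\#\{j:\sigma_j\in J\}\le Ca\qquad\text{for every interval $J$ of length }1/N .
\end{equation}

\subsection{Near the origin}

Neither (F2) nor (F3) is precise enough near zero when $M$ is nearly square, so we supply the missing estimate. The last step of the proof is a simple version of the fluctuation averaging of \cite{EYY}. Put
\[
\cG=w(W-w^2)^{-1},\qquad g=\tfrac1n\tr\cG,\qquad u=w-\frac1{Nw}.
\]
Let $g_0$ be $w$ times the Stieltjes transform of $\mu_0$ at $w^2$. It is the root of $g_0^2+ug_0+1=0$ in the upper half plane, and $|g_0|\le1$.

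\begin{lemma}\label{lem:origin}
Fix $c>0$. For $|w|\le1$ and $\im w\ge c/N$, we have $g-g_0\prec\eps^{4/3}$ and $\cG_{ii}\prec1$.
\end{lemma}

\begin{proof}
Let $v_i$ be the rows of $M/\sqrt n$. For $I\subset\{1,\dots,n\}$ put
\[
\cR_I=w\Big(\sum_{i\notin I}v_i^*v_i-w^2\Big)^{-1}.
\]
Then $\frac1n\tr\cR_\emptyset=g-1/(Nw)$. The Schur complement and Sherman--Morrison formulas read
\begin{equation}\label{eq:schur}
-\frac1{\cG_{ii}}=w+v_i\cR_{\{i\}}v_i^*,\qquad
\cR_{I\setminus\{j\}}=\cR_I-\frac{\cR_Iv_j^*v_j\cR_I}{w+v_j\cR_Iv_j^*}\quad(j\in I).
\end{equation}

Let $r=\lceil\eps^{-2/3}\rceil$, and consider sets with $|I|\le2r$; only polynomially many will be used. By interlacing, $\frac1n\tr(\cR_I-\cR_\emptyset)=O(r\eps^2)=O(\eps^{4/3})$. By interlacing and \eqref{eq:count}, $\|\cR_I\|_{\rm HS}\le Cn\eps$ w.o.p. So for distinct $i,j\in I$, (F1) gives
\begin{equation}\label{eq:forms}
w+v_i\cR_Iv_i^*=u+g+O_\prec(\eps),\qquad v_i\cR_Iv_j^*\prec\eps .
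\end{equation}
In particular $1+(u+g)\cG_{ii}\prec\eps|\cG_{ii}|$. By \eqref{eq:count},
\[
\frac1n\sum_i|\cG_{ii}|\le\frac1n\sum_j\Big|\frac w{\sigma_j^2-w^2}\Big|\le C\log n .
\]
Averaging over $i$ thus gives $1+(u+g)g\prec\eps$, with $|g|\le C\log n$. It follows that $(u+g)^{-1}\prec1$, and hence $\cG_{ii}\prec1$.

Now split $\{1,\dots,n\}$ into blocks of size between $r$ and $2r$. For $i$ in a block $I$, remove the other rows of $I$ one at a time. By \eqref{eq:schur} and \eqref{eq:forms}, each removal changes $v_i\cR v_i^*$ by $O_\prec(\eps^2)$. With $z_i=v_i\cR_Iv_i^*-\frac1n\tr\cR_I$, we obtain
\[
\cG_{ii}=-\frac1{u+g}+\frac{z_i}{(u+g)^2}+O_\prec(\eps^{4/3}).
\]
The rows in $I$ are independent of $\cR_I$. Applying (F1) to their concatenation gives $\sum_{i\in I}z_i\prec\sqrt r\,\eps$. Averaging over $i$ once more, and using $|u|\le C$, we find
\[
(g-g_0)(g-1/g_0)=g^2+ug+1\prec\eps^{4/3}.
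\]

It remains to select the root. We have $\im(1/g_0)=-\im u-\im g_0$. If $|w|\ge2/N$, then $|u|\le3/2$ and $\im g_0$ is bounded below. Otherwise $\im u\ge c/4$. Since $\im g>0$, in either case $|g-1/g_0|$ is bounded below.
\end{proof}

\subsection{Checking the hypotheses}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Since $\ell_0^2\ge n^{-7/12}$, (A1) follows from (F2).

On $\cB\cap\{\rho\ge\ell_0\}$, the square root $w$ of $\lambda$ in the upper half plane satisfies $|w|\asymp|\phi|$ and $\im w\asymp\rho/N$. So \eqref{eq:count} gives the second bound in \eqref{eq:avg}.

Where $|\lambda|\le1$, Lemma \ref{lem:origin} gives the first bound in \eqref{eq:avg} and the bound on the diagonal entries. There \eqref{eq:count} also gives $\int|s-\lambda|^{-2}d\bar\mu\le CN/|\phi|^2$, and (A3) follows from \eqref{eq:HW}.

At the remaining points of $\cD$ we have $\im m_0/\im\lambda\le C/y\le CN$. Moreover, either $|\im\lambda|\ge c\rho/N$ or $\re\lambda\ge\lambda_++c\ell_0^2$. Thus (F2) gives $m-m_0\prec\eps+\eps^2/\rho\prec\eps$. On the band it also gives $\bar m-m_0\prec\eps^2/\rho$. This completes (A3) and \eqref{eq:avg}.

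For (A2), we claim that $\lambda(I)$ contains at least $c'\eps^{-1/4}$ eigenvalues. If $\lambda(I)\subset[\frac14,\infty)$, this follows from (F2), because $n\mu_0(\lambda(I))\ge c'n\ell_0^2/N=c'\eps^{-1/4}$.

Otherwise $\lambda(I)\subset[0,\frac12]$ and $\mu_0(\lambda(I))\ge c'/N$. The functions $\im g/\pi$ and $\im g_0/\pi$ are the Poisson integrals of the symmetrized singular value laws. At height $t/N$, for any fixed $t>0$, they agree up to $o(1)$ by Lemma \ref{lem:origin}, and so are bounded by an absolute constant. The two laws therefore give the same mass to $\sqrt{\lambda(I)}$ up to $O(t\log(1/t)/N)+o(1/N)$. Taking $t$ small, we find at least $c'a/2$ eigenvalues in $\lambda(I)$.

Finally, \eqref{eq:HW} shows that $\mu(\lambda(I))\ge\frac12\bar\mu(\lambda(I))$ w.o.p. It is enough to apply this to $O(N)$ intervals of half the length.
\end{proof}

\section{Central limit theorem}\label{sec:clt}

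Let $\theta_1=\eps^{-1/2}/N\le\eps^{1/2}$ and $I_0=\Gamma\cap\{|\theta|\le\theta_1\}$. Define
\[
f_k(s)=\int_{I_0}\frac{F\,(1-E_k)}{s-\lambda}\,d\theta,\qquad
Z_k=\sum_{i\ne j}\bar b_i\,f_k(W)_{ij}\,b_j,\qquad Z_0=0 .
\]
The symmetry $\theta\mapsto-\theta$ shows that $f_k$ is real on $[0,\infty)$. Both theorems will follow from the next two lemmas.

\begin{lemma}\label{lem:cov}
We have $\|f_k(W)\|\prec N$, $f_k(W)_{ii}\prec1$, and, for $1\le k,k'\le LN$,
\[
\tfrac1n\tr f_k(W)f_{k'}(W)=2\min(k,k')+O_\prec(N\eps^{1/4}).
\]
\end{lemma}

\begin{lemma}\label{lem:quad}
We have $\xi_k=Z_k/n+O_\prec(\eps^{5/4})$.
\end{lemma}

In both proofs we use that $|s-\lambda(\phi)|=4x\,|\sin\frac{\phi-\phi_s}2\sin\frac{\phi+\phi_s}2|$ when $s=\lambda(\phi_s)$. If $I$ is a subset of $\Gamma_1$ and $0\le s\le\lambda(\pi+i\ell_0)$, partial fractions then give
\begin{equation}\label{eq:kernel}
\int_I\frac{d\theta}{|s-\lambda|}\le C\log n\,\sup_I\frac1{|\phi|\rho}.
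\end{equation}

\subsection{The covariance}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
The norm bound follows from \eqref{eq:kernel}, and the diagonal bound from Proposition \ref{prop:local}.

For the trace, we first replace $\bar\mu$ by $\mu_0$. The integral of $(s-\lambda)^{-1}(s-\lambda')^{-1}$ against $\bar\mu-\mu_0$ is a divided difference of $\bar m-m_0$. For $\phi,\phi'\in I_0$ we have $|\lambda-\lambda'|\ge c|\phi-\phi'|/N$. By \eqref{eq:avg} and Cauchy's estimate in $\cB$, the $\phi$-derivative of $\bar m-m_0$ is $O_\prec(N^2\eps^{4/3})$. Hence
\[
\int f_kf_{k'}\,d(\bar\mu-\mu_0)\prec\theta_1^2N^3\eps^{4/3}=N\eps^{1/3}.
\]

Next, for $s\in[\lambda_-,\lambda_+]$, let $\Theta_k(s)$ be defined like $f_k(s)$ but with the integral taken over all of $\Gamma$. For $s=\lambda(\vartheta)$ with $\vartheta\in[0,\pi]$, the factorization above gives
\[
|\Theta_k(s)-f_k(s)|\le\frac{C\log n}{(\vartheta+\theta_1)(\pi-\vartheta+1/N)} .
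\]
Since $d\mu_0\le C(\pi-\vartheta)^2d\vartheta$, it follows that $\|\Theta_k-f_k\|^2_{L^2(\mu_0)}\prec1/\theta_1=N\eps^{1/2}$.

Finally we compute $\Theta_k$. Expand
\[
\frac1{m_0\,(s-\lambda)}=\sum_{j\ge0}P_j(s)\zeta^j,\qquad|\zeta|<1,
\]
so that $P_0=1$. The integral against $\mu_0$ of the product of two such series, at $\zeta$ and $\zeta'$, is
\[
\frac{1/m_0(\phi')-1/m_0(\phi)}{\lambda-\lambda'}=\frac1{1-\zeta\zeta'} .
\]
The $P_j$ are therefore orthonormal in $L^2(\mu_0)$. From the definitions,
\[
m_0F(1-E_0)=\frac1{2\pi}\frac{x+\zeta}{x-\zeta},\qquad
m_0F(E_{j-1}-E_j)=\frac1{2\pi}\Big(1+\frac\zeta x\Big)\zeta^{-2j}.
\]
Integrating over $\Gamma$ picks out constant terms, and gives
\[
\Theta_k=1+\sum_{j=1}^k\big(P_{2j}+x^{-1}P_{2j-1}\big).
\]
So $\int\Theta_k\Theta_{k'}\,d\mu_0=1+(1+x^{-2})\min(k,k')=2\min(k,k')+O(1)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

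\subsection{Localizing}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
Start from Proposition \ref{prop:lin}. Divide $\Gamma_1\setminus I_0$ into arcs $I$ of length between $\theta_1/2$ and $\theta_1$. On each arc, $|\phi|$ and $\rho$ are constant up to bounded factors. Replace $\omega_k$ by $1$ on $I_0$, and by one of its values on each of the other arcs. This changes $\omega_k$ by $O_\prec(N\eps\theta_1)=O_\prec(\eps^{1/2})$, and so changes the integral by $O_\prec(\eps^{3/2})$.

The constants just introduced depend on $b$, but they are bounded. To discard the arcs $I\ne I_0$, it therefore suffices to show that
\begin{equation}\label{eq:window}
\int_I(m-m_0)f\,d\theta\prec\eps^{5/4}\int_I\frac{d\theta}{|\phi|\rho}
\end{equation}
for the bounded deterministic functions $f=F$ and $f=FE_k$. Indeed, the right sides sum to $O_\prec(\eps^{5/4})$.

The contribution of $\bar m-m_0$ obeys \eqref{eq:window} by \eqref{eq:avg}. For that of $m-\bar m$, let $H(s)=\int_I|s-\lambda|^{-1}d\theta$. By \eqref{eq:kernel} and \eqref{eq:avg},
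\[
\int H^2d\bar\mu\le\|H\|_{L^\infty(\bar\mu)}\int H\,d\bar\mu\prec\frac{\theta_1}{|\phi|^2\rho^2}.
\]
Now \eqref{eq:HW} gives \eqref{eq:window}, because $\sqrt{\theta_1/n}=\eps^{5/4}\theta_1$.

We are left with $\xi_k=\int f_k\,d(\mu-\mu_0)+O_\prec(\eps^{5/4})$. By \eqref{eq:avg}, $\int f_k\,d(\bar\mu-\mu_0)\prec\eps^{4/3}$. The remaining part is
\[
\int f_k\,d(\mu-\bar\mu)=\|b\|^{-2}\Big(Z_k+\sum_i\big(f_k(W)_{ii}-\tfrac1n\tr f_k(W)\big)|b_i|^2\Big).
\]
By (F1) and Lemma \ref{lem:cov}, the sum over $i$ is $O_\prec(\sqrt n)$ and $Z_k\prec n\eps$. Also $\|b\|^2=n+O_\prec(\sqrt n)$. As $n^{-1/2}\le\eps^{3/2}$, the lemma follows.
\end{proof}

\subsection{Pathwise convergence and the halting time}

\begin{proof}[Proof of Theorem \ref{thm:fclt}]
By Lemma \ref{lem:quad} it is enough to treat $Z_{\lfloor tN\rfloor}/(n\eps)$. Condition on $W$, in the event where the bounds of Lemma \ref{lem:cov} hold with a small fixed $\tau$. Then
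\[
E[Z_kZ_{k'}\mid W]=\frac2\beta\sum_{i\ne j}f_k(W)_{ij}f_{k'}(W)_{ji}
=\frac4\beta\,(n\eps)^2\Big(\frac{\min(k,k')}N+o(1)\Big).
\]

We use de Jong's theorem \cite{dJ}. Consider a quadratic form in independent, centered real variables of equal variance and bounded moments, whose symmetric matrix $A$ has zero diagonal. It is asymptotically Gaussian if $\|A\|/\|A\|_{\rm HS}\to0$. For a nontrivial linear combination of the $Z_{\lfloor tN\rfloor}$ at finitely many positive times, this ratio is $O(n^\tau N/\sqrt{nN})=O(n^\tau\eps)$. When $\beta=2$ we apply the theorem to the real and imaginary parts of $b$. This gives convergence of the finite dimensional distributions.

For tightness, let $k_1=\lceil N\eps^{1/5}\rceil$. By (F1) and Lemma \ref{lem:cov}, conditionally on $W$,
\[
\|Z_k-Z_{k'}\|_{L^p}\le C_p\,n\eps\sqrt{(|k-k'|+k_1)/N}.
\]
So the linear interpolation of $Z/(n\eps)$ along the multiples of $k_1$ satisfies Kolmogorov's criterion. (We may increase $L$ to include the last grid point.) The uniform distance between this interpolation and $Z/(n\eps)$ has $L^p$ norm at most $C_pN^{1/p}\eps^{1/10}$, which tends to zero for large $p$.
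\end{proof}

The same proof shows that $H_n=\eps^{-1}\max_{k\le LN}|\xi_k|$ is bounded in every $L^p$, after restriction to an event of overwhelming probability.

\begin{proof}[Proof of Theorem \ref{thm:halt}]
Let $t_*=2\log(1/\delta)$, $k_*=t_*/(2\gamma)$ and $L=t_*+1$. By \eqref{eq:cg} and \eqref{eq:xi}, $T_\delta$ is the first $k$ with $2\gamma(k-k_*)>\xi_k$. W.o.p.\ $\eps H_n\le1/2$, and on that event
\begin{equation}\label{eq:last}
|T_\delta-k_*|\le1+\frac{\eps H_n}{2\gamma},\qquad
\xi_{T_\delta}<2\gamma(T_\delta-k_*)\le\xi_{T_\delta-1}+2\gamma .
\end{equation}
The first bound shows that $T_\delta/N\to t_*$ in probability. The assumption $a=o(n^{2/3})$ says that $\gamma/\eps\to0$. Since the limit in Theorem \ref{thm:fclt} has continuous paths, the second bound gives
\[
\frac{2\gamma}\eps(T_\delta-k_*)\Rightarrow\frac2{\sqrt\beta}\,\mathsf B(t_*).
\]
This is the stated limit, as $2\gamma/\eps\sim a^{3/2}/n$. The moments converge by the first bound in \eqref{eq:last} and the $L^p$ bounds on $H_n$. The exceptional event contributes nothing because $T_\delta\le n$.
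\end{proof}

\section*{Appendix}

We first verify \eqref{eq:cg}. By definition $\res_k=f(W)b$, where $f$ is a polynomial of degree at most $k$ with $f(0)=1$ that is $\mu$-orthogonal to all polynomials of lower degree. Thus $f=p_k/p_k(0)$, which gives the first equality. The value $p_k(0)$ is the determinant of the leading $k\times k$ block of $BB^T$, divided by the product of the absolute values of the first $k$ off-diagonal entries. These two quantities are $\prod_{j\le k}X_j^2$ and $\prod_{j\le k}X_jY_j$, which gives the second.

For Lemma \ref{lem:BW}, put $v=\sin(\phi/2)/\cos(r/2)$ and $\mathsf g=2\log|v+\sqrt{v^2-1}|$, with the branch for which $\mathsf g\ge0$. This function vanishes on the arc $\mathbb R\cap\{\rho\ge r\}$, is harmonic elsewhere on the cylinder, and equals $|y|+O(1)$ at both ends. The maximum principle gives $|f|\le e^{D\mathsf g}$.

Write $\phi=\pi+z$ with $|\re z|\le\pi$. For $|z|\le2r$ we have $|v^2-1|\le Cr^2$, and so $\mathsf g\le Cr$. For $|z|\ge3r/2$,
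\[
|\nabla\mathsf g|=\frac{|\sin(z/2)|}{|\sin^2(z/2)-\sin^2(r/2)|^{1/2}}\le C .
\]
Integrating along vertical lines gives $\mathsf g\le C(r+|y|)$ everywhere, and $\mathsf g\le C|y|$ when $|\re z|\ge3r/2$. The remaining points with $|z|\ge2r$ have $|y|\ge r$, so the first bound implies the second there.

\end{document}
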